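# Fulkerson-covers of nearly bipartite cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a bridgeless cubic graph, and let $b(G)$ be the least number of edges whose deletion leaves a bipartite graph. If $b(G)\le 2$, then $G$ is 3-edge-colorable, whereas the Petersen graph and all flower snarks have $b(G)=3$. We prove that $G$ satisfies the Berge–Fulkerson Conjecture if $b(G)\le 3$, with no further assumption on connectivity. We also prove the conjecture for every $G$ that is cyclically $42\,b(G)$-edge-connected. The general conjecture is not settled here.

## 1 Introduction

Graphs are finite and may have parallel edges. For $S\subseteq V(G)$, let $\delta(S)$ be the set of edges with exactly one end in $S$. A graph is *cyclically $k$-edge-connected* if $|\delta(S)|\ge k$ whenever both $G[S]$ and $G-S$ contain a circuit. A *4-graph* is a loopless 4-regular graph in which $|\delta(S)|\ge 4$ for every set $S$ of odd cardinality.

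A *Fulkerson-cover* of a cubic graph is a list of six 1-factors such that each edge lies in exactly two of them.

**Conjecture 1.1** (Berge–Fulkerson [3]). *Every bridgeless cubic graph has a Fulkerson-cover.*

Five members of a Fulkerson-cover contain all edges, and hence form a *Berge-cover*. Any three members have empty intersection. Thus Conjecture 1.1 implies Berge's conjecture, to which it is equivalent [8], and the conjecture of Fan and Raspaud [2]. All three remain open, although the cycle double cover conjecture has recently been proved; see [9, 14]. The Petersen coloring conjecture, which would have implied them, is false; see [4].

A smallest counterexample to Conjecture 1.1 is cyclically 5-edge-connected [7]. Fulkerson-covers are known for several explicit families of snarks; see [5]. For graphs that are close to being 3-edge-colorable, the known general theorems mostly give the weaker conclusions. Steffen [12] obtained a Berge-cover when three 1-factors miss at most four edges and there is no non-trivial 3-edge-cut. Karabáš, Máčajová, Nedela and Škoviera [6] continued this line of work.

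We measure the distance from bipartite graphs instead. Given a partition $(A,B)$ of $V(G)$, an edge is *surplus* if both its ends lie in the same class. Let $b(G)$ be the least number of surplus edges over all partitions. Bridgeless cubic graphs with $b(G)\le2$ are 3-edge-colorable; see [6] and Lemma 2.3. So $b(G)=3$ is the first case that contains snarks.

In Section 3 we prove Conjecture 1.1 for all bridgeless cubic graphs with $b(G)\le3$. In Section 4 we prove it for cyclically $42\,b(G)$-edge-connected graphs. The second theorem is modeled on Steffen's theorem [11] that a nowhere-zero 5-flow exists when the cyclic connectivity is large in terms of the oddness. We know of no earlier proof of either result. Both are special cases, and they fall well short of the three conjectures above.

Both proofs construct the six 1-factors in three pairs. The description of Fulkerson-covers by symmetric differences of pairs goes back to Hao, Niu, Wang, Zhang and Zhang [5]. The additional point used here is that a pair can be found by a flow computation in a bipartite graph. If that pair uses most edges at most once, it leaves enough room for the other pairs.

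## 2 Pairs of 1-factors

Let $H$ be a bipartite graph with classes $A$ and $B$. For $S\subseteq V(H)$ put
$$d(S)=|S\cap A|-|S\cap B|.$$
Let $\delta^+(S)$ be the set of edges from $S\cap A$ to $B\setminus S$, and let $\delta^-(S)$ be the set of edges from $S\cap B$ to $A\setminus S$. We use two classical results. The first is a form of the max-flow min-cut theorem.

**Theorem 2.1** (see [10]). *Let $|A|=|B|$, and let $c$ assign a non-negative integer to each edge of $H$. The following are equivalent.*

1. *There is an integer function $w$ on $E(H)$ with $0\le w\le c$ whose values sum to 2 at every vertex.*
2. *There is a real function with these properties.*
3. *$2d(S)\le c(\delta^+(S))$ for every $S\subseteq V(H)$.*

*Every such $w$ satisfies $w(\delta^+(S))-w(\delta^-(S))=2d(S)$.*

**Theorem 2.2** (Edmonds [1]). *In a 4-graph, the vector with all entries $\frac14$ is a convex combination of characteristic vectors of 1-factors.*

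We also use König's theorem that a regular bipartite graph splits into 1-factors, and the fact that every edge of a bridgeless cubic graph lies in a 1-factor.

**Lemma 2.3.** *Let $(A,B)$ be a partition of the vertices of a bridgeless cubic graph $G$, with $a$ edges inside $A$ and $b$ edges inside $B$. Then*
$$3(|A|-|B|)=2(a-b),$$
*and so $a\equiv b \pmod 3$. If $a+b\le2$, then $G$ is 3-edge-colorable.*

**Proof.** The number of edges between $A$ and $B$ equals both $3|A|-2a$ and $3|B|-2b$. This gives the equation.

If $a+b\le2$, then $a=b\le1$ and $|A|=|B|$. For $a=0$ apply König's theorem. For $a=1$, a 1-factor through the edge inside $A$ also contains the edge inside $B$. Its complement is a bipartite 2-factor. □

A *weight* of a cubic graph $G$ is a function $w:E(G)\to\{0,1,2\}$ whose values sum to 2 at every vertex. The edges of weight 1 form disjoint circuits, and $w$ is *even* if all these circuits are even. An even weight is the sum of the characteristic vectors of two 1-factors. Hence three even weights with constant sum 2 give a Fulkerson-cover.

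**Lemma 2.4.** *Let $T_1,T_2$ be disjoint matchings of a cubic graph $G$, and let $C_i$ be a 2-factor of $G-V(T_i)$ for $i=1,2$. Suppose that $C_1\cup C_2$ is bipartite and contains no edge of $T_1\cup T_2$. Then $G$ has a Fulkerson-cover.*

**Proof.** Let $w_i$ be 2 on $T_i$, 1 on $C_i$, and 0 elsewhere. Then $w_1$ and $w_2$ are even weights, and $w_1+w_2\le2$. Hence $w_3=2-w_1-w_2$ is a weight. Its edges of weight 1 lie in $C_1\cup C_2$, so it is even. □

**Lemma 2.5.** *Let $R$ be a 4-graph with vertex partition $(A,B)$. Suppose that $B$ is independent and that the edges inside $A$ are two pairs of parallel edges $\{e,e'\}$ and $\{f,f'\}$. Then $R$ is 4-edge-colorable.*

**Proof.** We have $4|A|-8=4|B|$. Thus $|A|=|B|+2$, and each 1-factor has exactly one edge inside $A$.

Write the vector $\frac14$ as $\sum_M\lambda_M\chi_M$ by Theorem 2.2. Put $z=4\sum\lambda_M\chi_M$, where this sum runs over the 1-factors that contain $e$ or $e'$. The coefficients of these 1-factors add up to $\frac12$. Therefore $0\le z\le1$, the values of $z$ sum to 2 at each vertex, $z(e)=z(e')=1$, and $z(f)=z(f')=0$.

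Delete from $R$ the two ends of $e$ and the edges $f,f'$. The remaining graph is bipartite, and Theorem 2.1 applied to $z$ shows that it has a 2-factor. Adding $e,e'$ gives a 2-factor of $R$ with even circuits only. The complementary 2-factor consists of the circuit $\{f,f'\}$ and of circuits without surplus edges, so its circuits are even too. □

## 3 Three surplus edges

**Theorem 3.1.** *Let $G$ be a bridgeless cubic graph. If $b(G)\le3$, then $G$ has a Fulkerson-cover.*

**Proof.** Let $G$ be a counterexample of minimum order. Then $G$ is connected and not 3-edge-colorable. Choose a partition $(A,B)$ with $b(G)$ surplus edges.

By Lemma 2.3 we may assume that there are three surplus edges $e_1,e_2,e_3$, that all of them lie inside $A$, and that $|A|=|B|+2$. They form a matching, since moving a vertex with two surplus edges to the other class would reduce their number.

**Claim 3.1.1.** *If $2\le|S|\le|V(G)|-2$, then $|\delta(S)|\ge4$.*

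**Proof.** Suppose that $|\delta(S)|\in\{2,3\}$. We define a smaller bridgeless cubic graph $G_S$.

- If $|\delta(S)|=2$, add to $G[S]$ an edge between the two ends of the cut in $S$.
- If $|\delta(S)|=3$, contract the complement of $S$ to one vertex. Put this vertex in the class opposite to that of the majority of the three ends in $S$.

At most one edge of $G_S$ outside $G[S]$ is surplus. So $G_S$ has at most four surplus edges. If it had four, then at least three of them would lie inside $A$, contrary to the congruence in Lemma 2.3. Hence $b(G_S)\le3$, and $G_S$ has a Fulkerson-cover. The same holds for the graph obtained from the other side of the cut.

After renumbering the six 1-factors on one side, the two covers agree on the new edges. They combine to a Fulkerson-cover of $G$, a contradiction. □

Let $H$ be obtained from $G$ by deleting the two ends of $e_1$ and the edges $e_2,e_3$. Then $H$ is bipartite, with classes of equal size. For $S\subseteq V(H)$ we use the following notation.

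- $p(S)$ is the number of edges from $S\cap A$ to $B\setminus S$. All of these lie in $H$, so $p(S)=|\delta^+(S)|$.
- $q(S)$ is the number of edges of $G$ from $S\cap B$ to $A\setminus S$.
- $x(S)$ is the number of ends of $e_2$ and $e_3$ in $S$.
- $y(S)$ is the number of edges of $\{e_2,e_3\}$ in $\delta(S)$.

Here and below, $\delta(S)$ refers to $G$. The *deficiency* of $S$ is $D(S)=2d(S)-p(S)$.

**Claim 3.1.2.** *Every $S\subseteq V(H)$ has $D(S)\le1$. If $D(S)=1$, then $S$ has one of the following types.*

| type | $d$ | $p$ | $q$ | $x$ | $y$ |
|---|---|---|---|---|---|
| 1 | 3 | 5 | 0 | 4 | 0 |
| 2 | 2 | 3 | 1 | 4 | 0 |
| 3 | 2 | 3 | 0 | 3 | 1 |

*The intersection of two sets of deficiency 1 has deficiency 1.*

**Proof.** Let $D=D(S)\ge1$. Then $d\ge1$. A single vertex of $A$ has $p\ge2$, so $|S|\ge2$. The complement of $S$ contains both ends of $e_1$. Hence $|\delta(S)|\ge4$ by Claim 3.1.1.

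Counting the edges at $S\cap A$ and at $S\cap B$ gives $3d=p-q+x$. Thus $D=x-q-d$, and in particular $d\le4-D$. Moreover, $x+y\in\{0,2,4\}$. Therefore
$$4\le|\delta(S)|=p+q+y=d+x+y-2D\le 8-3D .$$
It follows that $D=1$, $x+y=4$ and $d\in\{2,3\}$. Now $p=2d-1$ and $q=x-d-1\ge0$ give the table.

The function $p$ counts the arcs leaving a set when $H$ is oriented from $A$ to $B$, so it is submodular. Hence
$$D(S\cap S')+D(S\cup S')\ge D(S)+D(S').$$
Since $D\le1$, the last statement follows. □

Let $w:E(H)\to\{0,1,2\}$ be a function whose values sum to 2 at every vertex. Extend it to $G$ by $w(e_1)=2$ and by 0 on the other edges outside $H$. The result is an even weight.

Let $R$ be the 4-regular graph with $2-w(e)$ copies of each edge $e$ of $G$. In $R$ the set $B$ is independent, and the edges inside $A$ are two copies each of $e_2$ and $e_3$. To obtain a contradiction, it suffices to choose $w$ so that $R$ is 4-edge-colorable.

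Suppose first that no set has deficiency 1. By Theorem 2.1 we can choose $w\le1$ on $H$. Then $R$ contains a copy of every edge of $G$ except $e_1$. Every non-trivial odd cut of $G$ has at least five edges by Claim 3.1.1. Thus $R$ is a 4-graph, and Lemma 2.5 applies.

From now on, let $S$ be the smallest set of deficiency 1. By Claim 3.1.2 it is contained in every set of deficiency 1.

No vertex $u\in B\setminus S$ is incident with three edges of $\delta^+(S)$, since otherwise $D(S\cup\{u\})=2$. As $p(S)$ is odd, there is an edge $f\in\delta^+(S)$ whose end in $B$ is incident with no other edge of $\delta^+(S)$.

**Claim 3.1.3.** *We can choose $w$ so that $w(f)=2$ and $w\le1$ on every other edge with an end in $S$. For this choice, $w=1$ on $\delta^+(S)\setminus\{f\}$ and $w=0$ on $\delta(S)\setminus\delta^+(S)$.*

**Proof.** Give capacity 2 to $f$ and to all edges of $H$ with no end in $S$. Give capacity 1 to the other edges of $H$. By Theorem 2.1 and Claim 3.1.2, a function $w$ within these capacities exists if every set $S'$ of deficiency 1 has an edge of capacity 2 in $\delta^+(S')$.

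Suppose that $S'$ has no such edge. Since $S\subseteq S'$, we have $\delta^+(S')\subseteq\delta^+(S)\setminus\{f\}$. Hence $S$ has type 1 and $S'$ has type 2.

The cut $\delta(S'\setminus S)$ now consists of two edges of $\delta^+(S)$, one of which is $f$, and of the single edge counted by $q(S')$. By Claim 3.1.1, $S'\setminus S$ is one vertex. This contradicts the choice of $f$.

So $w$ exists. The capacity of $\delta^+(S)$ is $p(S)+1=2d(S)$. By the last statement of Theorem 2.1, all edges of $\delta^+(S)$ are saturated and $w$ vanishes on $\delta^-(S)$. It vanishes on the edges of $\delta(S)$ outside $H$ by definition. □

Fix this $w$. Then $R$ contains a copy of every edge with an end in $S$, except $f$.

If $S$ has type 1, put $S^*=S$. Otherwise, $\delta(S)\setminus\delta^+(S)$ consists of one edge $g$, which is doubled in $R$. Its end $v$ outside $S$ lies in $A$, and $g$ is the only edge between $v$ and $S$. In this case put $S^*=S\cup\{v\}$.

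In all cases $S^*$ contains both ends of $e_2$ and of $e_3$. Exactly four edges of $R$ leave $S^*$, and each of them goes from $S^*\cap A$ to $B\setminus S^*$. Let $R_1$ be obtained from $R$ by contracting the complement of $S^*$ to a vertex of class $B$. Let $R_2$ be obtained from $R$ by contracting $S^*$ to a vertex of class $A$.

**Claim 3.1.4.** *$R_1$ is a 4-graph.*

**Proof.** It suffices to show that at least four edges of $R$ leave each set $T\subseteq S^*$ of odd cardinality. This is clear if $|T|=1$, so let $|T|\ge3$.

If $T\subseteq S$, then $|\delta(T)|\ge5$ by Claim 3.1.1. All edges of this cut, except possibly $f$, have a copy in $R$.

Otherwise $v\in T$. Then $|\delta(T\setminus\{v\})|\ge4$, and at least two edges of this cut differ from $f$ and $g$. They are not incident with $v$, so their copies in $R$ leave $T$. Two further edges of $R$ go from $v$ to the complement of $S^*$. □

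By Lemma 2.5, $R_1$ is 4-edge-colorable. The graph $R_2$ is 4-regular and bipartite, so it is 4-edge-colorable too. In both colorings, the four edges at the contracted vertex have distinct colors. After a permutation of the colors, the two colorings combine to a 4-edge-coloring of $R$. This contradiction proves the theorem. □

**Corollary 3.2.** *A bridgeless cubic graph on $n$ vertices with an independent set of size $\frac n2-1$ has a Fulkerson-cover.*

**Proof.** Let $B$ be this set. By Lemma 2.3, its complement spans exactly three edges. □

## 4 Highly cyclically connected cubic graphs

For larger $b(G)$ we color a small forest around the surplus edges and then apply Lemma 2.4.

**Theorem 4.1.** *Let $G$ be a bridgeless cubic graph. If $G$ is cyclically $42\,b(G)$-edge-connected, then $G$ has a Fulkerson-cover.*

**Proof.** Put $t=b(G)$ and $k=42t$. We may assume that $G$ is not 3-edge-colorable. Hence $t\ge3$ and $|V(G)|\ge10$. Fix a partition $(A,B)$ with $t$ surplus edges.

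The girth of $G$ is at least $k$. Indeed, suppose that a shortest circuit has length $\ell<k$. At most $\ell$ edges leave it, so the rest of $G$ is a forest. A forest on $m\geq 1$ vertices of a cubic graph is left by at least $m+2$ edges. Hence $|V(G)|\le2\ell-2$. This forces $\ell\ge6$ and contradicts the Moore bound.

An *ear* of a set $U\subseteq V(G)$ is a path of length between 2 and 6 whose ends lie in $U$ and whose inner vertices do not.

**Claim 4.1.1.** *There is a set $U$ without ears that contains the ends of all surplus edges, induces a forest, and satisfies $|\delta(U)|\le7t$.*

**Proof.** Start with the set of ends of surplus edges. As long as there is an ear, add its inner vertices.

Let $c$ be the current number of components of $G[U]$. We show that $|U|\le2t+5(t-c)$ holds throughout. This is true at the start. An ear with both ends in one component would lie in a circuit of length at most $|U|+5\le7t<k$. So each ear joins two components and adds at most five vertices, which preserves the inequality.

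The final set has fewer than $k$ vertices and hence induces a forest. Therefore $|\delta(U)|=|U|+2c\le7t$. □

Since $U$ has no ear and the girth is large, the edges of $\delta(U)$ have distinct ends outside $U$. So the edges with at least one end in $U$ form a forest $T$, which is 3-edge-colorable.

For a 3-edge-coloring of $T$, let $n_i$ be the number of edges of color $i$ inside $A$ minus the number of edges of color $i$ inside $B$. The next claim uses the standard argument for equitable edge-colorings [13].

**Claim 4.1.2.** *$T$ has a 3-edge-coloring with $n_1=n_2=n_3=\frac12(|A|-|B|)$.*

**Proof.** Choose a coloring that minimizes $n_1^2+n_2^2+n_3^2$. Consider a maximal path in colors $i$ and $j$. Two successive surplus edges on it either have the same color and lie in different classes, or have different colors and lie in the same class. Hence the surplus edges of the path contribute alternately $+1$ and $-1$ to $n_i-n_j$.

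If $n_i-n_j\ge2$, then some such path contributes exactly 1. Interchanging its two colors decreases $n_i$ by 1 and increases $n_j$ by 1, contrary to the choice of the coloring. Thus the $n_i$ differ by at most 1. By Lemma 2.3 their sum is $3\cdot\frac12(|A|-|B|)$, which is a multiple of 3. So they are equal. □

Let $T_1,T_2,T_3$ be the color classes of this coloring, and put $H_i=G-V(T_i)$. Each $T_i$ covers $U$, so $H_i$ is bipartite. By Claim 4.1.2, its two classes have equal size.

**Claim 4.1.3.** *Each $H_i$ has a 2-factor.*

**Proof.** Call a vertex of $H_i$ *light* if it has a neighbor in $V(T_i)$. A light vertex is joined to $U$ by a path of length at most 2 that meets $H_i$ only in that vertex. Since $U$ has no ear and the girth exceeds 6, we obtain:

(a) every light vertex has degree 2 in $H_i$;

(b) no vertex of $H_i$ has two light neighbors.

Each edge of $\delta(U)$ accounts for at most two light vertices. So there are at most $14t$ of them.

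Suppose that $H_i$ has no 2-factor. By Theorem 2.1 there is a set $S\subseteq V(H_i)$ with $2d(S)>p$, where $p=|\delta^+(S)|$ in $H_i$. Let $q=|\delta^-(S)|$ in $H_i$. Let $m$ and $m'$ be the numbers of light vertices in $S\cap A$ and in $S\cap B$, respectively. By (a),
$$3d(S)=p-q+m-m'.$$
Together with $2d(S)>p$, this gives $p+2q+2m'<2m$. Hence in $G$
$$|\delta(S)|=p+q+m+m'<3m\le42t=k .$$
So $G[S]$ or $G-S$ is a forest.

The set $V(H_i)\setminus S$ satisfies the same inequality $2d>p$ when the roles of $A$ and $B$ are interchanged. We may therefore assume that $G[S]$ is a forest. Since $2d-p$ is additive over its components, we may assume that it is a tree.

Put $\alpha=|S\cap A|$ and $\beta=|S\cap B|$. Counting the edges at $S\cap A$ gives
$$3\alpha=(\alpha+\beta-1)+p+m.$$
Thus $2d(S)>p$ is equivalent to $m>\beta+1$. In particular $|S|\ge2$, so each of the $m$ light vertices of $S\cap A$ has a neighbor in $S\cap B$. Two of them have a common neighbor, contrary to (b). □

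Let $C_i$ be a 2-factor of $H_i$ for $i=1,2$. Both lie in the bipartite graph $G-U$, while every edge of $T_1\cup T_2$ has an end in $U$. Lemma 2.4 now gives a Fulkerson-cover. □

Steffen [12] showed that a cubic graph with a Fulkerson-cover has an even 3-cycle cover of length at most $\frac{22}{15}|E(G)|$. Here a cycle is a union of disjoint circuits, and it is even if all its circuits are even. This yields the following consequence.

**Corollary 4.2.** *Let $G$ be a bridgeless cubic graph. Suppose that $b(G)\le3$ or that $G$ is cyclically $42\,b(G)$-edge-connected. Then $G$ has a Berge-cover, three 1-factors with empty intersection, and an even 3-cycle cover of length at most $\frac{22}{15}|E(G)|$.*

## 5 Remark on snarks

A flower snark consists of an odd number of claws in cyclic order, with the leaves of consecutive claws joined by three edges. Place the centers alternately in $A$ and $B$, and place the leaves of each claw opposite to its center. Only the three edges at one junction are surplus. Hence Theorem 3.1 applies to all flower snarks, and so to infinitely many cyclically 6-edge-connected snarks. It also applies to the Petersen graph, which has a bipartite subgraph with 12 edges. Its conclusion therefore cannot be strengthened to 3-edge-colorability or to a cover by four 1-factors.

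The situation is different for Theorem 4.1. Jaeger and Swart conjectured that no snark is cyclically 7-edge-connected; see [12]. If this is true, then all graphs in Theorem 4.1 are 3-edge-colorable. The proof above does not show this, because it constructs $C_1$ and $C_2$ independently of each other.

The hypothesis of Theorem 4.1 is used to keep $G[U]$ a forest and to bound the number of light vertices in Claim 4.1.3. Neither step survives when the surplus edges have positive density. We leave open whether a constant cyclic edge-connectivity forces a Fulkerson-cover.
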